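\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\theoremstyle{plain}
\newtheorem{teor}{Theorem}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lem}[teor]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[teor]{Remark}

\title[An obstruction to the quaternionic Calabi problem]{A topological obstruction to the quaternionic Calabi problem on manifolds with trivial canonical bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that on a flat quaternionic torus bundle over a torus the quaternionic Monge-Amp\`ere equation is solvable for all hyperhermitian metrics and all data if and only if the fundamental group is virtually nilpotent. These manifolds have holomorphically trivial canonical bundle. In every quaternionic dimension $n\geq 3$ we give one, with a balanced metric, on which smooth data produce solutions of arbitrarily low H\"older regularity. This also happens for the $2$-Hessian equation and for the Monge-Amp\`ere equation for $(n-1)$-plurisubharmonic functions. In the positive direction, we solve the quaternionic Monge-Amp\`ere equation on every hypercomplex nilmanifold.
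\end{abstract}

\maketitle

\section{Introduction}
This paper concerns fully non-linear elliptic equations on compact hyperhermitian manifolds which are not hyperk\"ahler. The model is the quaternionic Monge-Amp\`ere equation. Alesker and Verbitsky \cite{AV} conjectured that it is always solvable under two hypotheses: the metric is HKT and the canonical bundle is holomorphically trivial. The equation was solved on flat hyperk\"ahler manifolds by Alesker \cite{A}, on hyperk\"ahler manifolds by Dinew and Sroka \cite{DS}, and on locally conformally hyperk\"ahler manifolds by Gentili and Vezzoni \cite{GVlchk}. On nilmanifolds, smooth solutions were obtained under symmetry assumptions \cite{GVnil,GVfol}. Continuous solutions exist on all locally flat HKT manifolds with trivial canonical bundle \cite{GTV}. For a large class of concave equations, a $C^{2,\alpha}$ estimate on hyperk\"ahler manifolds is proved in \cite{GV} (see also \cite{FXZ,GZ}). The hyperk\"ahler condition enters that proof only in the bound for the Laplacian.

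The complex analogues of these estimates hold on all compact Hermitian manifolds \cite{Sz,TW}. One may therefore hope that the quaternionic ones hold for all hyperhermitian metrics, at least when the canonical bundle is trivial. We show that they do not, and we determine exactly when they fail in a natural class of manifolds. The answer depends only on the fundamental group.

\medskip
Let $(M^{4n},I,J,K)$ be a connected hypercomplex manifold and let $\nabla$ be its Obata connection, the torsion-free connection preserving $I,J,K$. A quadratic form on $TM$ is \emph{hyperhermitian} if it is invariant under $I,J,K$. The quaternionic Hessian of a function $\phi$ is the hyperhermitian form
\[
\cH\phi(X)=\frac14\sum_{e\in\{1,I,J,K\}}\nabla d\phi(eX,eX)\,.
\]
Given a hyperhermitian metric $g$, put $g_\phi=g+\cH\phi$ and $A_\phi=g^{-1}g_\phi$. The real eigenvalues of $A_\phi$ come in groups of four. Counting each group once gives $\lambda=(\lambda_1,\dots,\lambda_n)$, and traces and determinants are understood accordingly. We consider
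\begin{equation}\label{eq}
F(A_\phi)=e^{h+b}\,,\qquad \lambda(A_\phi)\in\Gamma\,,
\end{equation}
where $h\in C^\infty(M)$ is given and the unknowns are $\phi$ and $b\in\R$. The pair $(F,\Gamma)$ is one of the following, with $\sigma_j$ the elementary symmetric functions:
\begin{enumerate}
\item[(MA)] $F=(\lambda_1\cdots\lambda_n)^{1/n}$ on $\Gamma=\{\lambda_i>0\text{ for all }i\}$;
\item[(H)] $F=\bigl(\sigma_2/\binom n2\bigr)^{1/2}$ on $\Gamma=\{\sigma_1>0,\ \sigma_2>0\}$;
\item[(P)] $F=\frac1{n-1}\prod_i(\sigma_1-\lambda_i)^{1/n}$ on $\Gamma=\{\sigma_1>\lambda_i\text{ for all }i\}$.
\end{enumerate}
These give the quaternionic Monge-Amp\`ere equation, the $2$-Hessian equation and the equation for $(n-1)$-plurisubharmonic functions. Each $F$ is concave, strictly increasing in every $\lambda_i$ and homogeneous of degree one. It vanishes on $\partial\Gamma$ and $F(\mathrm{Id})=1$.

Let $I,J,K$ act on $\HH^n$ by left multiplication. Take lattices $\Lambda\subset\HH^m$ and $\Lambda'\subset\HH^k$, and a homomorphism $\rho\colon\Lambda\to \mathrm{GL}(k,\HH)$ whose image preserves $\Lambda'$. We call
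\[
M_\rho=(\HH^m\times\HH^k)/(\Lambda\ltimes_\rho\Lambda')
\]
a \emph{flat quaternionic torus bundle}. Its Obata connection is flat, with holonomy $\rho(\Lambda)$. This group preserves a lattice, so it lies in $\mathrm{SL}(k,\HH)$. Hence the canonical bundles of $I$, $J$ and $K$ are holomorphically trivial.

\begin{teor}\label{main}
For a flat quaternionic torus bundle $M_\rho$ and the operator {\rm (MA)}, the following are equivalent:
\begin{enumerate}
\item[(i)] equation \eqref{eq} has a smooth solution for every hyperhermitian metric $g$ and every $h$;
\item[(ii)] there is $\alpha\in(0,1)$ such that \eqref{eq} has a viscosity solution of class $C^\alpha$ for every $g$ and every $h$;
\item[(iii)] all eigenvalues of the elements of $\rho(\Lambda)$ have modulus one;
\item[(iv)] $\pi_1(M_\rho)$ is virtually nilpotent.
\end{enumerate}
\end{teor}

The simplest example in which these conditions fail is an almost abelian solvmanifold (cf. \cite{AB}). Put $\upsilon=(3+\sqrt5)/2$ and embed $\Z[\upsilon]$ as a lattice in $\R^2$ by its two real embeddings. Let $M_0$ be given by $m=1$, $k=2$ and
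\[
\Lambda=\Z\log\upsilon+\Z\mathbf i+\Z\mathbf j+\Z\mathbf k\,,\qquad \Lambda'=\Z[\mathbf i,\mathbf j,\mathbf k]\otimes\Z[\upsilon]\,,\qquad \rho(p)=\mathrm{diag}(e^{t},e^{-t})\,,
\]
where $t=\Re p$. It carries the metric $g_0=|dp|^2+e^{-2t}|dq_1|^2+e^{2t}|dq_2|^2$.

\begin{teor}\label{example}
Let $n\geq3$ and let $M=M_0\times T^{4(n-3)}$ carry the product of $g_0$ and a flat hyperk\"ahler metric. This metric is balanced and Chern-Ricci flat. For each of the operators {\rm (MA), (H), (P)} and each $\alpha\in(0,1)$ there is $h\in C^\infty(M)$ with the following property: equation \eqref{eq} has a continuous viscosity solution, unique up to an additive constant, and this solution is not of class $C^\alpha$.
\end{teor}

A priori estimates would yield smooth solutions by the continuity method. So the hyperk\"ahler assumption in \cite{DS,FXZ,GV} cannot be replaced by local flatness, triviality of the canonical bundle and the balanced condition, even taken together. The other Hessian equations are treated in Remark \ref{hess}.

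The existence part of Theorem \ref{main} comes from an estimate which does not need flatness of $\nabla$. It also gives the following.

\begin{teor}\label{nil}
Let $M$ be a compact nilmanifold with a left-invariant hypercomplex structure. Then \eqref{eq} with the operator {\rm (MA)} has a smooth solution for every hyperhermitian metric, invariant or not, and every $h$.
\end{teor}

Theorem \ref{nil} proves the Alesker-Verbitsky conjecture for nilmanifolds. We do not settle the conjecture in general, since the metrics in our counterexamples are not HKT. They show that its first hypothesis cannot be dropped when the second is kept.

\medskip
The arguments are arranged as follows.

In section \ref{estimates} we prove the a priori estimates. As in Bedford and Taylor \cite{BT}, we differentiate the equation along infinitesimal automorphisms. Here these exist only locally, and the point is to control their monodromy. The weight in the test function is close to the one in \cite{GVlchk}.

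In section \ref{viscosity} we collect the facts on viscosity solutions which turn local singular solutions into global ones. The main tool is a theorem of Savin \cite{Sa}.

In section \ref{barriers} we study a Dirichlet problem near the zero section of $M_\rho$ and build a singular barrier. Its shape is that of the examples of Pogorelov \cite{P} and B\l ocki \cite{B}, and its use in a comparison argument follows Urbas \cite{U}. The singular sets in those examples reach the boundary of the domain. Ours are compact. This is possible because $\log|q|$ is strictly subharmonic on $\HH$ and the holonomy has an expanding direction.

Sections \ref{secMA} and \ref{secHP} contain the singular solutions, and section \ref{finale} the proofs of the three theorems. Throughout, $c$ and $C$ are positive constants which may change from line to line.

\section{Gradient and Laplacian estimates}\label{estimates}
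In this section $(M,I,J,K,g)$ is compact and $TM$ carries a flat connection $\hat\nabla$ such that:
\begin{enumerate}
\item[1.] the flows of local $\hat\nabla$-parallel vector fields preserve $I,J,K$;
\item[2.] $TM$ has a filtration by $\hat\nabla$-parallel subbundles whose successive quotients carry parallel metrics.
\end{enumerate}

\begin{lem}\label{almost}
For every $\epsilon>0$ there is a Riemannian metric $\hat g$ such that, for every local $\hat\nabla$-parallel field $\xi\neq0$, the function $N_\xi=\log\hat g(\xi,\xi)$ satisfies $|dN_\xi|_g+|\nabla dN_\xi|_g\leq\epsilon$.
\end{lem}
\begin{proof}
Split the filtration smoothly as $TM=\bigoplus E_j$, and let $\hat g_j$ be the metrics of the quotients. Then $\hat\nabla=\nabla^0+\Theta$, where $\nabla^0$ preserves each $(E_j,\hat g_j)$ and $\Theta$ maps $E_j$ to $\bigoplus_{i<j}E_i$. Put $\hat g=\sum\delta^{-2j}\hat g_j$. Measure endomorphisms by $\hat g$ and directions of differentiation by $g$. Then $\Theta$ and its covariant derivative are $O(\delta)$. As $\nabla^0\xi=-\Theta\xi$, the first two $\nabla^0$-derivatives of $\xi$ are $O(\delta)|\xi|_{\hat g}$. Since $\nabla^0\hat g=0$, it suffices to take $\delta$ small.
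\end{proof}

\begin{prop}\label{apriori}
Under assumptions {\rm 1} and {\rm 2}, every smooth solution of \eqref{eq} with the operator {\rm (MA)} satisfies $|d\phi|_g+\tr A_\phi\leq C$, where $C$ depends only on the background structure and $\|h\|_{C^2}$.
\end{prop}
\begin{proof}
Normalize $\inf\phi=0$. Evaluating at the extrema of $\phi$ gives $|b|\leq\|h\|_{C^0}$. The $C^0$ estimate holds on all compact hyperhermitian manifolds (\cite[Proposition 3]{GV}, see also \cite{AS,Sr}), so $\phi\leq C$. Set
\[
Lu=\tr(g_\phi^{-1}\cH u)\,,\qquad \cF=\tr(g_\phi^{-1}g)\,,\qquad \|du\|^2=\tfrac14|du|^2_{g_\phi}\,.
\]
Then $L\phi=n-\cF$ and $Le^u=e^u(Lu+\|du\|^2)$. Since $\det A_\phi$ lies between two positive constants, we have $\cF\geq c$, and an upper bound for $\cF$ at a point implies $cg\leq g_\phi\leq Cg$ there.

Let $\xi$ be a local parallel field and put $W_j=e^{jN_\xi/2}(1+\phi)^{1/2}$ for $j=1,2$. By Lemma \ref{almost}, for $\epsilon\leq1$,
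\[
\begin{split}
\frac{LW_j}{W_j}&=\frac j2LN_\xi+\frac{n-\cF}{2(1+\phi)}-\frac{\|d\phi\|^2}{2(1+\phi)^2}+\Bigl\|\frac j2dN_\xi+\frac{d\phi}{2(1+\phi)}\Bigr\|^2\\
&\leq C_n\epsilon\cF+\frac{n-\cF}{2(1+\phi)}-\frac{\|d\phi\|^2}{8(1+\phi)^2}\,.
\end{split}
\]
The bound on $\phi$ does not depend on $\hat g$. So we can fix $\epsilon$, and with it $\hat g$, such that
\begin{equation}\label{W}
LW_j\leq W_j\,(n-c\cF-c\|d\phi\|^2)\,.
\end{equation}
By assumption 1, $\mathcal L_\xi\cH\phi=\cH(\xi\phi)$. Apply $\xi$ once and twice to $\log\det A_\phi=n(h+b)$, and use $\tr\bigl((g_\phi^{-1}\mathcal L_\xi g_\phi)^2\bigr)\geq0$. At a point where $|\xi|_{\hat g}=1$ this gives
\begin{equation}\label{der}
|L(\xi\phi)|\leq C\cF\,,\qquad L(\xi\xi\phi)\geq-C\cF\,.
\end{equation}

Let $v=\xi\phi$. Maximize $v/W_1$ over the unit tangent bundle of $\hat g$, and extend the maximizing vector to a parallel field. If $v>0$ at the maximum point, then $Lv\leq v\,LW_1/W_1$ there, so
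\[
-C\cF\leq v\,(n-c\cF-c\|d\phi\|^2)\,.
\]
If $v$ is large, this bounds $\cF$ and $\|d\phi\|$, hence also $v$. The gradient estimate follows.

Next let $v=\xi\xi\phi+\hat g(\xi,\xi)|d\phi|_g^2$, which is a quadratic form in the value of $\xi$. In a parallel frame $\xi_i$ the second summand is $\sum a^{ij}(\xi_i\phi)(\xi_j\phi)$, with $(a^{ij})$ smooth and positive definite. The inequalities \eqref{der}, the gradient estimate and the Cauchy-Schwarz inequality give $Lv\geq c\sum_i\|d(\xi_i\phi)\|^2-C\cF$. At a positive maximum of $v/W_2$ we obtain
\[
c\sum_i\|d(\xi_i\phi)\|^2-C\cF\leq v\,(n-c\cF)\,.
\]
If $v$ is large, this gives first $\cF\leq C$ and then $cv^2\leq Cv$. So $v$ is bounded above. Finally $\nabla d\phi(\xi,\xi)=\xi\xi\phi-(\nabla_\xi\xi)\phi\leq C$.
\end{proof}

\section{Viscosity solutions}\label{viscosity}
In sections \ref{viscosity}--\ref{secHP} all hypercomplex structures are locally flat. Let $f>0$ be smooth. An upper semicontinuous function $u$ is a \emph{subsolution} of $F(A_u)=f$ if
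\[
\lambda(A_\zeta)\in\Gamma\quad\text{and}\quad F(A_\zeta)\geq f
\]
at every point where a $C^2$ function $\zeta$ touches $u$ from above. A lower semicontinuous $u$ is a \emph{supersolution} if $\lambda(A_\zeta)\notin\Gamma$ or $F(A_\zeta)\leq f$ wherever $\zeta$ touches $u$ from below. A \emph{viscosity solution} is both. These are the usual notions \cite{CIL} for the equation $\cG(A_u,f)=0$, where
\[
\cG(A,f)=\sup\{s\in\R:\ \lambda(A-s\,\mathrm{Id})\in\Gamma,\ F(A-s\,\mathrm{Id})\geq f\}\,.
\]
The function $\cG$ is Lipschitz. It is concave and non-decreasing in $A$, and it is smooth and uniformly elliptic near $(\mathrm{Id},1)$.

Call a relatively compact open set $U$ \emph{small} if there is a smooth function $x$ near $\bar U$ such that $\cH x$ is non-negative and nowhere zero.

\begin{lem}\label{comparison}
Let $U$ be small. If $u$ is a subsolution and $v$ a supersolution in $U$, both semicontinuous on $\bar U$, then $\max_{\bar U}(u-v)=\max_{\partial U}(u-v)$.
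\end{lem}
\begin{proof}
For $C$ large, $F(A_{Cx})>f$ on $\bar U$. By concavity, $u_\theta=(1-\theta)u+\theta Cx$ satisfies $\cG\geq c\theta$ in the viscosity sense, for $\theta\in(0,1)$. In a flat chart, let $\Sigma(z)$ be a smooth $\HH$-linear frame which is orthonormal for $g$. Then $A_\zeta$ is represented by the hyperhermitian part of $\mathrm{Id}+\Sigma^tD^2\zeta\,\Sigma$. As $\cG$ is Lipschitz and monotone, the structure condition (3.14) of \cite{CIL} holds, by the computation in \cite[Example 3.6]{CIL}. The comparison theorem for strict subsolutions \cite[\S5.C]{CIL} now shows that $u_\theta-v$ has no local maximum in $U$. (A local maximum at $z_0$ is made strict by subtracting $|z-z_0|^4$.) Let $\theta\to0$.
\end{proof}

The next lemma removes variables from a test function.

\begin{lem}\label{test}
Let $\zeta(z,q)$ be $C^2$ near $(z_0,q_0)\in\HH^{n-j}\times\HH^j$, with $D^2_q\zeta(z_0,q_0)>0$. There is an $\HH$-linear map $B$ such that $\hat\zeta(z,q):=\zeta(z,q_0+B(z-z_0))$ satisfies $\cH\hat\zeta\leq\cH\zeta$ at $(z_0,q_0)$.
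\end{lem}
\begin{proof}
The orthogonal complement of $0\times\HH^j$ for $\cH\zeta$ is the graph of an $\HH$-linear map $B$, and $\cH\zeta(Z,Q)=\cH\zeta(Z,BZ)+\cH\zeta(0,Q-BZ)$.
\end{proof}

When we only know that $\zeta(z_0,\cdot)$ has a local minimum at $q_0$, we apply the lemma to $\zeta+\theta|q-q_0|^2$ and let $\theta\to0$, without further comment.

Let $M$ be compact. We call a viscosity solution of \eqref{eq} \emph{tame} if it is smooth near $M\setminus U$, for some small set $U$ with non-empty connected boundary.

\begin{lem}\label{unique}
If $(\phi,0)$ is a tame solution of \eqref{eq} and $(\phi',b)$ is any viscosity solution, then $b=0$ and $\phi'-\phi$ is constant.
\end{lem}
\begin{proof}
If $b<0$, Lemma \ref{comparison} shows that $\phi'-\phi$ attains its minimum in $M\setminus U$. There $\phi$ is a test function for $\phi'$, which gives $e^h\leq e^{h+b}$, a contradiction. So $b\geq0$, and $\phi'-\phi$ attains its maximum in $M\setminus U$. This set is connected. Near it, by concavity, $\phi'-\phi$ is a viscosity subsolution of the linearization of the equation at $\phi$. By the strong maximum principle it is constant near $M\setminus U$. Hence $b=0$, and Lemma \ref{comparison} gives the same constant in $U$.
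\end{proof}

\begin{lem}\label{glue}
Let $U\subset M$ be small, with non-empty connected boundary, and let $Z\subset U$ be compact. Let $u_\epsilon$ be viscosity solutions of $F(A_{u_\epsilon})=f_\epsilon$ in $U$. Assume that on $U\setminus Z$ we have $f_\epsilon=1$ and $u_\epsilon\to0$ uniformly as $\epsilon\to0$. Then for small $\epsilon$ there are $h\in C^\infty(M)$ and a tame solution $(\phi,0)$ of \eqref{eq} with $\phi=u_\epsilon$ near $Z$.
\end{lem}
\begin{proof}
Savin's theorem \cite[Theorem 1.1]{Sa} applies to degenerate elliptic equations which are solved by $0$ and are smooth and uniformly elliptic near that solution. It states that a viscosity solution in a ball with sufficiently small supremum norm is $C^{2,\alpha}$ in the half ball, with norm as small as prescribed. So on any compact subset of $U\setminus Z$ the function $u_\epsilon$ tends to $0$ in $C^2$, and for small $\epsilon$ it is smooth there by Schauder theory.

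Fix $\theta\in C_c^\infty(U)$ equal to $1$ near $Z$, and put $\phi=\theta u_\epsilon$. For small $\epsilon$, the function $\phi$ is smooth with $A_\phi>0$ near the complement of the interior of $\{\theta=1\}$. Define $e^h=F(A_\phi)$ there, and $e^h=f_\epsilon$ in the interior of $\{\theta=1\}$. The definitions agree on the overlap.
\end{proof}

\section{Barriers near the zero section}\label{barriers}
Assume that $\rho(\Lambda)$ consists of semisimple elements. They commute and are $I$-linear, so $\HH^k$ has an $\HH$-basis of common eigenvectors. In the corresponding coordinates, $\ell\in\Lambda$ multiplies $q_i$ on the right by a complex number of modulus $e^{t_i(\ell)}$. Here the $t_i$ are real linear forms on $\HH^m$ with $\sum t_i=0$. For any $\HH$-linear coordinates $p$ on $\HH^m$,
\begin{equation}\label{metric}
g=|dp|^2+\sum_i e^{-2t_i(p)}|dq_i|^2
\end{equation}
is a hyperhermitian metric on $M_\rho$. Its volume form is parallel, so it is Chern-Ricci flat. Write any of its fundamental forms as $\omega=\omega_0+\sum e^{-2t_i}\omega_i$. Each term of $\omega^{2n-1}$ either contains $\omega_0^{2m}$ or has a constant coefficient, so $g$ is balanced. The $(2,0)$-form of $g$ satisfies $\partial\Omega=-2\sum e^{-2t_i}\partial t_i\wedge\Omega_i$, so $g$ is HKT only if all $t_i$ vanish.

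We work on the model
\[
Y=(\HH^m\times\HH^k)/\Lambda\,,\qquad \ell\cdot(p,q_i)=(p+\ell,\,e^{t_i(\ell)}q_i)\,.
\]
The torus $T=\HH^m/\Lambda$ acts on $Y$ by the same formula, and $\mathrm{Sp}(1)^k$ acts by right multiplication. Both actions preserve $I,J,K,g$ and the functions
\[
x_i=e^{-2t_i}|q_i|^2\,.
\]
An $\mathrm{Sp}(1)^k$-invariant function on $Y$ lifts to a function of $p,|q_1|,\dots,|q_k|$. It can therefore also be regarded as a function near the zero section of $M_\rho$.

For a real function $u$ let $\cD u(X)=\frac12\sum_e\bar e\,du(eX)\in\HH$, the sum being over $e=1,\mathbf i,\mathbf j,\mathbf k$. Then $|\cD u|^2$ is a hyperhermitian form of rank at most one and trace $\frac14|du|_g^2$, and
\[
\cH(uv)=u\cH v+v\cH u+2\langle\cD u,\cD v\rangle\,,\qquad \cH(\chi(u))=\chi'\cH u+\chi''|\cD u|^2\,.
\]
Write tangent vectors as $X=(P,Q_1,\dots,Q_k)$, and put
\[
\eta_i=e^{-t_i}Q_i\,,\qquad \nu_i=\eta_i-2\,\cD t_i(X)\,e^{-t_i}q_i\,,
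\]
so that $g=|P|^2+\sum|\eta_i|^2$. From $\cD|q_i|^2=Q_i\bar q_i$ and $\cH|q_i|^2=2|Q_i|^2$ we get
\begin{equation}\label{Hx}
\cH x_i=|\eta_i|^2+|\nu_i|^2\,,\qquad \cD x_i=e^{-t_i}\nu_i\bar q_i\,.
\end{equation}

Let $x=x_1+\dots+x_l$, let $N=\{x=0\}$, and let $z\colon Y\to N$ be the natural projection. Functions on $N$ are extended to $Y$ through $z$. We use two settings:
\begin{itemize}
\item for (MA): $l=k$ and $N_0=N=T$;
\item for (H) and (P): $k=2$, $l=1$ and $N_0=\{x_2<R'\}\subset N$, for some $R'>0$.
\end{itemize}
Write $|\eta|^2$ and $|\nu|^2$ for the sums over $i\leq l$. Then
\begin{equation}\label{Hx2}
\cH x=|\eta|^2+|\nu|^2\,,\qquad |\cD x|^2\leq x|\nu|^2\,,\qquad |\nu|^2\leq2|\eta|^2+C_0x|P|^2\,.
\end{equation}
In particular $U=\{z\in N_0,\ x<\delta\}$ is small. We always take $\delta\leq1$. Let $\Phi(s)$ be the value of $F$ when $l$ eigenvalues equal $s$ and the others equal $1$. This function is concave and strictly increasing, and for $s\geq1$ it is comparable to a positive power of $s$.

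Fix a smooth non-increasing $\vartheta$ with $\vartheta=1$ on $[0,\frac12]$ and $\vartheta=0$ on $[1,\infty)$. Let $\beta\in C_c^\infty(N_0)$ be $\mathrm{Sp}(1)^k$-invariant with $0\leq\beta\leq1$. For $H\geq1$ and $0<\epsilon<\delta$ consider
\begin{equation}\label{dir}
F(A_u)=f_\epsilon:=1+\bigl(\Phi(H/\epsilon)-1\bigr)\beta\,\vartheta(x/\epsilon)\ \text{ in }U\,,\qquad u=0\ \text{ on }\partial U\,.
\end{equation}
The zero function is a supersolution. A large multiple of $x-\delta$, or of $\max(x-\delta,x_2-R')$ in the second setting, is a subsolution. By Lemma \ref{comparison} and Perron's method \cite[Theorem 4.1]{CIL} there is a unique solution $u_\epsilon\in C(\bar U)$. It is invariant under the elements of $T\times\mathrm{Sp}(1)^k$ which preserve $\beta$. We denote its restriction to $N_0$ by $\psi$.

\begin{lem}\label{well}
Let $D>0$ and let $B$ be a compact subset of the interior of $\{\beta=1\}$ in $N$. There are $H,C_1,\gamma>0$, independent of $R',\delta,\epsilon$, such that:
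\begin{enumerate}
\item[(a)] $\psi\leq-D$ on $B$;
\item[(b)] $v_\epsilon:=-C_1\bigl(\epsilon/(x+\epsilon)\bigr)^\gamma$ is a subsolution, and $v_\epsilon\leq u_\epsilon\leq0$;
\item[(c)] $u_\epsilon\geq\psi$ in $U$;
\item[(d)] in the viscosity sense, the form $(g+\cH\psi)|_{TN}$ is non-negative for {\rm (MA)}, and has non-negative trace for {\rm (H)} and {\rm (P)}.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Choose a smooth $\chi\geq0$ on $N$ which vanishes on $B$ and equals $1$ outside $\{\beta=1\}$. Put $\zeta=D(\chi+2x/\epsilon)$. Suppose that $\psi>-D$ somewhere on $B$. Since $u_\epsilon\leq0$, the function $u_\epsilon-\zeta$ then attains its maximum at a point where $\beta=1$ and $x<\epsilon/2$. By \eqref{Hx2}, $g+\cH\zeta\leq C(g+\epsilon^{-1}|\eta|^2)$ there. So $\Phi(H/\epsilon)\leq C\Phi(1/\epsilon)$, with $C$ independent of $H$ and $\epsilon$. We fix $H$ so large that this is false for all $\epsilon<1$.

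(b) Let $C_1=E/\gamma$ with $\gamma\leq\frac14$, and put $y=E(\epsilon/(x+\epsilon))^\gamma\in(0,E]$. By \eqref{Hx2},
\[
\cH v_\epsilon\geq\frac y{x+\epsilon}\bigl(|\eta|^2-\gamma|\nu|^2\bigr)\geq\frac{y}{2(x+\epsilon)}|\eta|^2-C_0\gamma y|P|^2\,.
\]
If $C_0\gamma E\leq\frac12$, then $A_{v_\epsilon}>0$, and monotonicity and homogeneity give
\[
F(A_{v_\epsilon})\geq(1-C_0\gamma y)\,\Phi\Bigl(1+\frac y{2(x+\epsilon)}\Bigr)\,.
\]
For $x\leq\epsilon$ the right-hand side is at least $\frac12\Phi(E/(8\epsilon))$. We fix $E$ so that this exceeds $\Phi(H/\epsilon)$ for all $\epsilon<1$. Everywhere in $U$ the right-hand side is at least $(1-C_0\gamma y)\Phi(1+y/4)$. By concavity, $\Phi(1+y/4)\geq1+cy$ on $[0,E]$. So it is at least $1$ when $\gamma$ is small. Hence $v_\epsilon$ is a subsolution, and Lemma \ref{comparison} applies.

(c) We show that $u=u_\epsilon$ is non-decreasing in $|q_i|$ for each $i\leq l$. Write points as $(z',q_i)$ and set
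\[
\tilde u(z',q_i)=\max_{|q|\leq|q_i|}u(z',q)\,.
\]
This function is continuous and $u\leq\tilde u\leq0$. By Lemma \ref{comparison} it suffices to prove that it is a subsolution.

Let $\zeta$ touch $\tilde u$ from above at $(z_0',q_0)$. If $\tilde u=u$ there, then $\zeta$ also touches $u$ and we are done. Otherwise, by $\mathrm{Sp}(1)$-invariance, $\tilde u(z_0',q_0)=u(z_0',q_*)$ with $|q_*|<|q_0|$. Then
\[
u(z',q)\leq\zeta(z',q')\quad\text{for all $(z',q,q')$ near $(z_0',q_*,q_0)$},
\]
with equality at that point. In particular $\zeta(z_0',\cdot)$ has a local minimum at $q_0$, and the function $\hat\zeta$ of Lemma \ref{test} touches $u$ from above at $(z_0',q_*)$. Neither $\hat\zeta$ nor the coefficients of $g$ depend on $q_i$, and $f_\epsilon$ is non-increasing in $|q_i|$. So at $(z_0',q_0)$ we have $\lambda(A_\zeta)\in\Gamma$ and
\[
F(A_\zeta)\geq F(A_{\hat\zeta})\geq f_\epsilon(z_0',q_*)\geq f_\epsilon(z_0',q_0)\,.
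\]

(d) Suppose that $\psi-\zeta$ has a strict local maximum on $N$. In a chart, $u_\epsilon-\zeta-j\sum_{i\leq l}|q_i|^2$ has local maxima which converge to that point as $j\to\infty$. The last term does not contribute to the Hessian on $\{Q_1=\dots=Q_l=0\}$. On this subspace a form with eigenvalues in $\Gamma$ is positive for (MA). For (H) and (P) its trace there is at least $\sigma_1-\max_i\lambda_i>0$. Now let $j\to\infty$.
\end{proof}

We turn to the singular barrier. Fix $a\in(0,\frac14)$ and put $\mu=4a/3$. Let $V\Subset N_0$ be a smooth domain. Let $\sigma\in C^\infty(\bar V)$ satisfy
\begin{equation}\label{sigma}
0<\sigma\leq1\ \text{ in }V\,,\qquad \sigma=0\ \text{ and }\ d\sigma\neq0\ \text{ on }\partial V\,.
\end{equation}
Define
\[
\kappa=\sigma e^{-\mu t_1}\,,\qquad w=\sigma^{3/2}x_1^a=\kappa^{3/2}|q_1|^{2a}\,.
\]
The function $\kappa$ is only defined up to a constant factor, while $w$ is well defined. Put $\Xi=\cD\log\kappa$ and $\Upsilon=\cD\log|q_1|^2=Q_1q_1^{-1}$. Then $\cH\log|q_1|^2=|\Upsilon|^2=|\eta_1|^2/x_1$, and where $w>0$
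\[
\frac{\cH w}{w}=\frac32\frac{\cH\kappa}{\kappa}+\frac34|\Xi|^2+3a\langle\Xi,\Upsilon\rangle+a(1+a)|\Upsilon|^2\,.
\]
The quadratic form in $(\Xi,\Upsilon)$ is positive definite because $a<\frac12$. In the complex case its last coefficient would be $a^2$, and it would be indefinite. Therefore
\begin{equation}\label{Hw}
\cH w\geq w\Bigl(\frac32\frac{\cH\kappa}\kappa+c|\Xi|^2\Bigr)+c\,\frac w{x_1}|\eta_1|^2\,.
\end{equation}
By \eqref{sigma} we have
\begin{equation}\label{hopf}
1+|d\log\kappa|_g^2\geq c\,\sigma^{-2}\,.
\end{equation}
Finally,
\begin{equation}\label{blow}
\frac w{\sigma^2}\Bigl(1+\frac w{x_1}\Bigr)\geq\frac w{\sigma^2}\Bigl(\frac w{x_1}\Bigr)^{1/3}=x_1^{(4a-1)/3}\longrightarrow\infty\qquad\text{as }x_1\to0\,.
\end{equation}

\begin{lem}\label{cusp}
Assume that $\beta=0$ on $V$. Let $\psi_0\in C(\bar V)\cap C^\infty(V)$ satisfy $\psi\leq\psi_0\leq-2$ in $V$ and $\psi_0=\psi$ on $\partial V$. Suppose that for some $\delta_0\in(0,\delta)$
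\begin{equation}\label{sub}
\lambda(A_{\psi_0+w})\in\Gamma\ \text{ and }\ F(A_{\psi_0+w})\geq1\quad\text{on }\{z\in V,\ 0<x_1<\delta_0\}\,,
\end{equation}
and that $u_\epsilon\geq-1$ on $\{x=\delta_0\}$. Then $u_\epsilon$ is not of class $C^\alpha$ near any point of $V$, for any $\alpha>2a$.
\end{lem}
\begin{proof}
Let $U'=\{z\in V,\ x<\delta_0\}$. No $C^2$ function touches $\psi_0+w$ from above at a point of $U'$ with $x_1=0$. So $\psi_0+w$ is a subsolution in $U'$, where $f_\epsilon=1$. Over $\partial V$ it equals $\psi$, which is at most $u_\epsilon$ by Lemma \ref{well}(c). On $\{x=\delta_0\}$ it is at most $-1\leq u_\epsilon$. Lemma \ref{comparison} gives
\[
u_\epsilon\geq\psi_0+w\geq\psi+\sigma^{3/2}e^{-2at_1}|q_1|^{2a}\quad\text{in }U'\,.
\]
Since $u_\epsilon=\psi$ on $N$, the claim follows.
\end{proof}

\section{Singular solutions of the Monge-Amp\`ere equation}\label{secMA}
We keep the notation of section \ref{barriers} and write $p=(p_0,p')\in\HH\times\HH^{m-1}$ and $P=(P_0,P')$.

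\begin{prop}\label{MA}
Assume that $\rho$ is semisimple and $t_1\neq0$, and let $\alpha\in(0,1)$. There are a metric \eqref{metric} on $M_\rho$ and a smooth $h$ such that \eqref{eq} with the operator {\rm (MA)} has a tame solution $(\phi,0)$ with $\phi\notin C^\alpha$. If $\Lambda$ is a product of lattices in $\HH$ and $\HH^{m-1}$, and $t_1\neq0$ on the first factor, then the given coordinates can be used in \eqref{metric} for every $\alpha$.
\end{prop}
\begin{proof}
Fix $a<\min(\alpha/2,1/4)$, and let $\Delta$ be the Euclidean Laplacian in $p_0$. We first find a quotient torus $T'$ of $T$, with $T\to T'$ depending on $p_0$ only, and a smooth domain $V\subset T'$ which is not dense. On it we need a function $\sigma$ satisfying \eqref{sigma} and
\begin{equation}\label{growth}
\Delta\kappa\geq c\,\kappa\,.
\end{equation}
We identify subsets of $T'$ with their preimages in $T=N$.

In the product case, which includes $m=1$, let $T'$ be the first factor. Choose a smooth $G\geq0$ on $T'\setminus\{0\}$ which equals $|p_0|^{-1}$ near $0$. Near $0$ we have $e^{\mu t_1}\Delta(Ge^{-\mu t_1})=-|p_0|^{-3}+O(|p_0|^{-2})$, so this function is bounded above on $T'\setminus\{0\}$. Also $e^{\mu t_1}\Delta e^{-\mu t_1}$ is a positive constant. Hence for small $r>0$ the function $\sigma=1-rG$ has the required properties on the complement $V$ of the closed ball of radius $r$.

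In the general case with $m\geq2$ we choose the coordinates. Every real linear form on $\HH^m$ is the real part of a unique $\HH$-linear one. Write $t_1=\Re\tau$ in this way. The real forms which are integral on $\Lambda$ span a space of dimension $4m>4$. So there is an $\HH$-linear form $p_0$ with $\Re p_0(\Lambda)=\Z$ such that $(p_0,\tau)\colon\HH^m\to\HH^2$ is onto. Take a vector on which $p_0=1$ and $\tau=s\mathbf i$, where $\mu s>2\pi$, and complete it with a basis of $\ker p_0$. Let $T'=\R/\Z$ with coordinate $\Re p_0$, and put
\[
V=\{|\Re p_0|<\tfrac14\}\,,\qquad \sigma=\cos(2\pi\Re p_0)\,.
\]
On the $p_0$-line the gradients of $t_1$ and $\Re p_0$ are orthogonal. So $\Delta\kappa=(\mu^2s^2-4\pi^2)\kappa$, which is \eqref{growth}.

Now choose a closed ball $B\subset T'\setminus\bar V$, and a function $\beta$ on $T'$ which equals $1$ near $B$ and vanishes on $V$. Let $\psi_1$ solve $\Delta\psi_1=-4$ in $T'\setminus B$ with zero boundary values. Put $D=2+\max\psi_1$. Choose $\delta$ so that $\bar U$ embeds in $M_\rho$, and apply Lemma \ref{well}.

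By symmetry $\psi$ is a function on $T'$. For such functions $\cH\psi=\frac14\Delta\psi\,|P_0|^2$, so Lemma \ref{well}(d) gives $\Delta\psi\geq-4$. Let $\psi_0$ solve $\Delta\psi_0=-4$ in $V$, with $\psi_0=\psi$ on $\partial V$. Lemma \ref{well}(a) and the maximum principle, first on $T'\setminus B$ and then on $V$, give
\[
\psi\leq\psi_0\leq\psi_1-D\leq-2\quad\text{in }V\,.
\]

We verify \eqref{sub}. The function $\kappa$ is the product of a function of $p_0$ and the exponential of a linear function of $p'$. Accordingly $\Xi=\Xi_0+\Xi'$, with $|\Xi'|\leq C|P'|$. By \eqref{growth},
\[
\cH\kappa/\kappa\geq c|P_0|^2+2\langle\Xi_0,\Xi'\rangle\,,
\]
and by \eqref{hopf}, $|P_0|^2+|\Xi_0|^2\geq c\sigma^{-2}|P_0|^2$. Since $\cH\psi_0=-|P_0|^2$, inequality \eqref{Hw} yields
\[
g+\cH(\psi_0+w)\geq c\frac w{\sigma^2}|P_0|^2+(1-Cw)|P'|^2+\Bigl(1+c\frac w{x_1}\Bigr)|\eta_1|^2+\sum_{i\geq2}|\eta_i|^2\,.
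\]
As $w\leq x_1^a$, it follows from \eqref{blow} that \eqref{sub} holds for some $\delta_0$ independent of $\epsilon$.

By Lemma \ref{well}(b), $u_\epsilon\to0$ uniformly outside any neighbourhood of $N$. So for small $\epsilon$ we can apply Lemma \ref{cusp}, and then Lemma \ref{glue} with $Z=\{x\leq\delta/2\}$.
\end{proof}

\section{Singular solutions of the other two equations}\label{secHP}
For (H) and (P), admissibility places no constraint on the restriction of a function to the zero section. We use instead a large compact piece of the immersed quaternionic hypersurface $\{q_1=0\}$.

\begin{prop}\label{HP}
Let $(M,g)$ be as in Theorem $\ref{example}$ and let $\alpha\in(0,1)$. For each of the operators {\rm (H)} and {\rm (P)} there is a smooth $h$ such that \eqref{eq} has a tame solution $(\phi,0)$ with $\phi\notin C^\alpha$.
\end{prop}
\begin{proof}
Here $m=n-2$, $k=2$ and $t_1=-t_2=t=\Re p_0$. We have $x=x_1$ and $N=\{q_1=0\}$. Put $s=x_2$ and fix $a<\min(\alpha/2,1/4)$. Traces are taken on $TN$.

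\smallskip
\emph{The function $\Psi$.} By \eqref{Hx}, $\tr\cH s=2+s$ and $\tr|\cD s|^2=s(1+s)$. So the equation $\tr(g+\cH\Psi)=0$ for $\Psi=\Psi(s)$ reads $s(1+s)\Psi''+(2+s)\Psi'=1-n$. It has a smooth decreasing solution on $[0,\infty)$, given by
\[
\Psi'(s)=(1-n)\,\frac{(1+s)\log(1+s)-s}{s^2}\,.
\]
Note that $\Psi'\to0$ as $s\to\infty$.

\smallskip
\emph{The function $\sigma$.} By \eqref{Hx}, $\cD$ and $\cH$ of $\log(1+s)-2t$ are bounded with respect to $g$, and tend to $0$ as $s\to\infty$. Hence $G=e^{-\mu t}(1+s)^{\mu/4}$ satisfies $\tr\cH G/G\to\mu^2/16$, and therefore
\[
\tr\cH G\leq\frac{\mu^2}8G+Ce^{-\mu t}\,.
\]
For small $r>0$ put $\sigma=1-r(1+s)^{\mu/4}$ and $V=\{\sigma>0\}=\{s<R\}$. Then \eqref{sigma} holds. Since $\tr\cH e^{-\mu t}=\frac{\mu^2}4e^{-\mu t}$,
\begin{equation}\label{growth2}
\tr\cH\kappa\geq\Bigl(\frac{\mu^2}8-Cr\Bigr)e^{-\mu t}\geq c\,\kappa\quad\text{in }V\,.
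\end{equation}
We also take $r$ so small that $|\Psi'(R)|<1$.

\smallskip
\emph{Verification of \eqref{sub}.} We check \eqref{sub} when $\psi_0-\Psi$ is constant. The form $\sigma^2|\Xi|^2$ is continuous on $\bar V$, and on $\partial V$ it is a positive multiple of $|\nu_2|^2$. On $\{\nu_2=0\}$ we have $g+\cH\Psi=g+\Psi'|\eta_2|^2$, which is positive definite over $\partial V$. So we can fix $C_2$ such that
\[
g+\cH\Psi+c\,C_2\,\sigma^2|\Xi|^2
\]
is positive definite with $F\geq2$ over $\partial V$, where $c$ is the constant in \eqref{Hw}.

Suppose first that $w/\sigma^2\geq C_2$. Then $\sigma^{1/2}\leq x_1^a/C_2$, so $z$ is close to $\partial V$ when $x_1$ is small. Moreover $w\cH\kappa/\kappa=O(x_1^a)$. So \eqref{sub} follows from \eqref{Hw} by continuity.

Suppose now that $w/\sigma^2\leq C_2$. By \eqref{Hw}, $g+\cH(\Psi+w)$ dominates a block diagonal form. Its block on $TN$ is bounded, and by \eqref{hopf} and \eqref{growth2} it has trace $\theta\geq cw/\sigma^2$. The remaining eigenvalue is $\lambda_1=1+cw/x_1$. By \eqref{blow}, both $\lambda_1\theta$ and $\lambda_1$ tend to $\infty$ as $x_1\to0$. For this form
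\[
\sigma_2=\lambda_1\theta+O(1)\,,\qquad \sigma_1-\lambda_1=\theta\,,\qquad \sigma_1-\lambda_i=\lambda_1+O(1)\quad(i\geq2)\,.
\]
So for both operators its eigenvalues lie in $\Gamma$ when $x_1$ is small, and $F\to\infty$. Thus \eqref{sub} holds for all small $\delta_0$.

\smallskip
\emph{The Dirichlet problem.} Let $\beta=\beta(s)$ be supported in $(R+1,R+3)$ and equal to $1$ near $B=\{s=R+2\}$. Put $D=2+\Psi(0)-\Psi(R+2)$, and take $H,C_1,\gamma$ from Lemma \ref{well}. For $R'$ large there is a slowly varying function $\Theta\leq0$ of $\log(1+s)$ with
\[
\Theta=-C_1\ \text{ for }s\leq R+3\,,\qquad \Theta=0\ \text{ for }s\geq R'/2\,,\qquad \cH\Theta\geq-g/2\,.
\]
Every non-zero vector of $\Lambda'$ has $q_1\neq0$. So once $R'$ is fixed, $\bar U$ embeds in $M$ for small $\delta$.

By symmetry $\psi$ depends only on $s$. By Lemma \ref{well}(d), $\tr\cH(\psi-\Psi)\geq0$. The sublevel sets of $s$ in $N$ are compact, so the maximum principle shows that $\psi-\Psi$ is non-decreasing in $s$. Hence $\psi_0=\Psi+\psi(R)-\Psi(R)$ satisfies
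\[
\psi\leq\psi_0\leq\Psi(0)-D-\Psi(R+2)=-2\quad\text{in }V\,.
\]
By Lemma \ref{well}(b), Lemma \ref{cusp} applies for small $\epsilon$.

It remains to check the hypothesis of Lemma \ref{glue} for $Z=\{x\leq\delta/2,\ s\leq R'/2\}$. In view of Lemma \ref{well}(b), we only need $u_\epsilon\to0$ uniformly on $\{s\geq R'/2\}$. Fix $C_3$ such that $g/2+C_3|\eta_1|^2$ has $F\geq1$. For small $\theta>0$ put
\[
v=\Theta-2\theta+C_3x\quad\text{on }\{C_3x\leq\theta\}\,.
\]
This is a subsolution where $s\geq R+3$. Where $s\leq R+3$ we have $v<-C_1\leq v_\epsilon$. For small $\epsilon$ we have $v_\epsilon>-\theta$ on $\{C_3x\geq\theta\}$, and so $v<v_\epsilon$ on $\{C_3x=\theta\}$. Hence $\max(v,v_\epsilon)$, extended by $v_\epsilon$, is a non-positive subsolution in $U$. By comparison, $u_\epsilon\geq-2\theta$ on $\{s\geq R'/2\}$, as required.
\end{proof}

\section{Proof of the main results}\label{finale}
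We first note that assumptions 1 and 2 of section \ref{estimates} imply that \eqref{eq} with the operator (MA) is solvable. Replace $h$ by $sh$, with $s\in[0,1]$. Restricted to functions $u$ of mean zero, the map $(u,b)\mapsto Lu-nb$ has index zero, and it is injective by the maximum principle. So the set of $s$ for which a solution exists is open. On any compact hyperhermitian manifold, bounds on $\phi$ and its Laplacian imply a $C^{2,\alpha}$ bound \cite[Proposition 7]{GV}. So this set is also closed, by Proposition \ref{apriori} and Schauder theory. It contains $0$.

\begin{proof}[Proof of Theorem $\ref{nil}$]
Write $M=\Lambda\backslash G$. Let $\hat\nabla$ be the flat connection on $G$ for which right-invariant fields are parallel. It descends to $M$, with monodromy $\mathrm{Ad}(\Lambda)$. Right-invariant fields generate left translations, so assumption 1 holds. The lower central series gives a parallel filtration with trivial monodromy on the quotients, so assumption 2 holds.
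\end{proof}

\begin{proof}[Proof of Theorem $\ref{example}$]
The metric has the form \eqref{metric}. Apply Propositions \ref{MA} and \ref{HP} and Lemma \ref{unique}.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$]
If (iii) holds, the eigenvalues are roots of unity by Kronecker's theorem. Then $\rho(j\Lambda)$ is unipotent for some $j\geq1$, and $j\Lambda\ltimes\Lambda'$ is nilpotent. Conversely, a nilpotent subgroup of finite index contains $j\Lambda\ltimes j\Lambda'$ for some $j$, which forces $\rho(j\Lambda)$ to be unipotent. So (iii) and (iv) are equivalent.

Assume (iii) and take $\hat\nabla=\nabla$. The parallel fields are translations, so assumption 1 holds. Commuting real matrices with eigenvalues of modulus one have a common block triangular form with orthogonal diagonal blocks, so assumption 2 holds. This proves (i). Clearly (i) implies (ii).

Assume that (iii) fails, and let $\alpha\in(0,1)$. Let $\mathcal N$ be the nilradical of the commutative $\mathbb Q$-algebra generated by $\rho(\Lambda)$. The subspace $W=\mathcal N\HH^k$ is quaternionic, $\rho$-invariant, and rational with respect to $\Lambda'$. The induced representation $\rho'$ on $\HH^k/W$ is semisimple. A polynomial in $\rho(\ell)$ which vanishes on $\HH^k/W$ is nilpotent, so $\rho'(\ell)$ and $\rho(\ell)$ have the same set of eigenvalues. Proposition \ref{MA} therefore gives a metric $g'$, a datum $h'$ and a tame solution $\phi'\notin C^\alpha$ on $M_{\rho'}$.

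The projection $\pi\colon M_\rho\to M_{\rho'}$ is locally $\HH$-affine and its fibres are tori. Choose a hyperhermitian metric $g$ on $M_\rho$ for which $\pi$ is a Riemannian submersion. Then $A_{\pi^*\zeta}=A_\zeta\oplus\mathrm{Id}$ for every $C^2$ function $\zeta$. A function touching $\pi^*\phi'$ from above has a local minimum along the fibre. By Lemma \ref{test}, its Hessian dominates that of the pull-back of a function touching $\phi'$ from above. The symmetric statement holds from below. Hence $\pi^*\phi'$ is a viscosity solution on $M_\rho$, with datum $\frac{n'}{n}\pi^*h'$, where $4n'=\dim M_{\rho'}$. It is tame, because the preimage of a small set with connected boundary is again such a set. By Lemma \ref{unique} there is no solution of class $C^\alpha$. So (ii) fails.
\end{proof}

\begin{rmk}\label{hess}
Let $3\leq j\leq n$ and allow a general background form $\chi$, as in \cite{GV}. On $M_0\times T^{4(n-3)}$, let $\chi$ be the sum of $g_0$ and a constant form with $j-3$ eigenvalues equal to $1$ and $n-j$ equal to $0$. It is admissible for the $j$-Hessian equation. Take $h$ from Theorem \ref{example} for (MA) on $M_0$. Then
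\[
\sigma_j\bigl(g^{-1}(\chi+\cH\phi)\bigr)=e^{3h+b}
\]
has no smooth admissible solution. Indeed, a solution is unique up to a constant by the strong maximum principle, so it is invariant under the torus factor. The equation then becomes $\det A_\phi=e^{3h+b}$ on $M_0$. We have $A_\phi>0$ at a minimum point of $\phi$, and hence everywhere. This contradicts Theorem \ref{example}.
\end{rmk}

\end{document}
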